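\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\df}{df}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

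\begin{document}

\title[Two moments suffice]{Two moments suffice for isotonic and Lipschitz least squares: a lattice perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Univariate isotonic least squares is known to satisfy its Gaussian risk bounds when the errors have only a finite variance. We extend this robustness to isotonic regression on every partial order and to Lipschitz regression on every metric space.

The main result concerns any polyhedron defined by bounds on the coordinates and on their pairwise differences. For i.i.d.\ mean-zero errors, the expected supremum of the localized multiplier process lies between $c\norm{\xi_1}_1$ and $C\norm{\xi_1}_2$ times the local Gaussian width. The constants are universal, and no condition on entropy, envelopes or design is imposed. It follows that the least squares estimator satisfies a sharp oracle inequality whose remainder is a constant multiple of the error variance times the degrees of freedom of the estimator under Gaussian errors.

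For general convex lattices and arbitrary independent errors of bounded variance, the upper bound holds up to a polylogarithmic factor. We show that some such factor is necessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Consider the regression model
\begin{align}\label{model}
Y_i=f_0(X_i)+\xi_i,\quad 1\le i\le n,
\end{align}
with independent mean-zero errors. Until Section \ref{sec:random} the design is fixed, and a function is identified with the vector of its values at $X_1,\dots,X_n$. A model is then a closed convex set $K\subset\R^n$, and the least squares estimator (LSE) is the Euclidean projection $\hat f=\proj_K(Y)$.

For Gaussian errors, the behavior of $\hat f$ is governed by the local Gaussian widths of $K$ \cite{Bellec,Chatterjee}, and these have been estimated for many shape constraints. For errors with only two moments, the benchmark is the following result.

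\begin{known}[Zhang \cite{Zhang}]\label{thm:A}
Let $K=\{f:f_1\le\dots\le f_n\}$, let $f_0\in K$ have range of length $V$, and let the errors be i.i.d.\ with variance $\sigma^2$. Then
\[
\E\norm{\hat f-f_0}^2\lesssim \sigma^{4/3}V^{2/3}n^{1/3}+\sigma^2\log(en).
\]
\end{known}

The proof uses the min-max formula for $\hat f$ and maximal inequalities for partial sums, both taken along the total order. Complexity alone cannot explain the result.

\begin{known}[Han and Wellner \cite{HW19}]\label{thm:B}
Let $f_0$ belong to a uniformly bounded class with entropy exponent $\alpha\in(0,2)$. Let the design be i.i.d.\ with law $P$, and let the errors be i.i.d., independent of the design, with a finite $L_{p,1}$ moment. Then
\[
\norm{\hat f-f_0}_{L_2(P)}=\mathcal O_{\mathbf P}\big(n^{-\frac1{2+\alpha}}\vee n^{-\frac12+\frac1{2p}}\big).
\]
The entropy condition by itself gives no better rate.
\end{known}

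Guntuboyina and Sen \cite{GS} asked for risk bounds for shape-restricted LSEs without Gaussianity. Han and Wellner \cite{HW18}, whose paper is our starting point, asked which geometric property of the isotonic model is responsible for its robustness. They showed that for classes of VC type the rate is driven by the size of the localized envelopes. They then obtained oracle inequalities for univariate isotonic and convex regression under an $L_{2,1}$ moment, at the price of an extra logarithm.

Kuchibhotla and Patra \cite{KP} extended the envelope approach to heteroscedastic errors and to other entropy conditions. Deng and Zhang \cite{DZ} studied isotonic regression on graphs under moment conditions, and derived multivariate rates for block estimators, which differ from the LSE. Baraud \cite{Baraud} recently bounded the $\ell_1$ risk of the isotonic LSE under heavy tails, in terms of the VC dimension of level sets. The worst-case and adaptive bounds for the multivariate isotonic LSE in \cite{CGS,HWCS} assume Gaussian errors.

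In these works a rate is derived from a particular estimate of the complexity of the model. One may instead ask for a direct comparison, which would apply even when the Gaussian rate is unknown.

\begin{question}\label{q}
Which geometric properties of a model ensure that errors of finite variance cost no more than Gaussian errors, for every design and at every point of the model?
\end{question}

We give an answer for the following family.

\begin{definition}
A \emph{difference model} is a non-empty set of the form
\[
K=\{f\in\R^n:\ \underline a_i\le f_i\le\overline a_i,\ \ f_i-f_j\le d_{ij}\ \text{ for all } i,j\},
\]
where the bounds may be infinite. A \emph{convex lattice} is a closed convex subset of $\R^n$ that is closed under coordinatewise maximum $\vee$ and minimum $\wedge$.
\end{definition}

Difference models are the $L^\natural$-convex polyhedra of \cite{Murota}. They include the isotonic functions on any partial order, the Lipschitz functions on any metric space, and their intersections with each other and with boxes. We use only two of their properties:
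\begin{enumerate}
\item[(P1)] $K$ is a convex lattice;
\item[(P2)] if $0\in K$ and $f\in K$, then $(f-a)_+\wedge\lambda\in K$ for all $a,\lambda\ge0$.
\end{enumerate}
Property (P2) holds because $x\mapsto(x-a)_+\wedge\lambda$ is non-decreasing, $1$-Lipschitz, and vanishes at $0$.

Our main result, Theorem \ref{thm:main}, shows that for every difference model, every $u\in K$, every $r>0$ and all i.i.d.\ mean-zero errors,
\begin{align}\label{intro}
\E\sup_{f\in K:\,\norm{f-u}\le r}\ip{\xi}{f}\ \le\ C\norm{\xi_1}_2\cdot\E\sup_{f\in K:\,\norm{f-u}\le r}\ip{g}{f}.
\end{align}
Here $g$ is standard Gaussian and $C$ is universal. The reverse inequality holds with $c\norm{\xi_1}_1$ in place of $C\norm{\xi_1}_2$. Hence every bound on the risk that is proved by bounding a local Gaussian width or a statistical dimension remains true under a second moment. In particular, the risk of isotonic regression on any partial order is at most $C\sigma^2$ times the expected number of blocks that the fit would have under Gaussian errors (Theorem \ref{thm:oracle}).

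Theorem \ref{thm:lattice} separates the roles of the two properties. Property (P1) alone forces the localized envelopes to be small, and gives robustness up to logarithmic factors. Without (P2), inequality \eqref{intro} is false.

\subsection{Notation}
We write $\norm\cdot$ for the Euclidean norm, $\norm{\xi_1}_p=(\E\abs{\xi_1}^p)^{1/p}$, $[n]=\{1,\dots,n\}$ and $\D=\{2^k:k\in\mathbb Z\}$. For $y,f\in\R^n$ and $A\subset[n]$, put $y(A)=\sum_{i\in A}y_i$ and $\{f>a\}=\{i:f_i>a\}$. The vectors $g$, $\varepsilon$ and $\eta_q$ have i.i.d.\ standard normal, Rademacher and Poisson$(q)$ coordinates, respectively. Constants $C$, and those implicit in $\lesssim$, are universal unless stated otherwise.

An \emph{error vector} $\xi$ has independent mean-zero coordinates. Its \emph{noise level} is defined by
\[
\sigma(\xi)^2=\int_0^\infty 2t\,\max_{i}\Prob(\abs{\xi_i}>t)\,dt.
\]
For i.i.d.\ errors, $\sigma(\xi)^2$ is the variance. In general it is at most a constant, depending on $p$, times $\max_i\norm{\xi_i}_p^2$, for any $p>2$.

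For a closed convex set $K\ni0$, let $K_r=\{f\in K:\norm f\le r\}$ and
\[
M_r(y)=\sup_{f\in K_r}\ip yf,\qquad w(K_r)=\E M_r(g),\qquad \Psi_K(y)=\sup_{f\in K}\big\{2\ip yf-\norm f^2\big\}.
\]
The function $\Psi_K$ is convex and non-negative, and the supremum defining it is attained at $\proj_K(y)$. Since $K$ is star-shaped about $0$, for $a,r>0$ we have
\begin{gather}
\Psi_K(ay)\le(a\vee a^2)\,\Psi_K(y),\label{scale}\\
2M_r(y)-r^2\le\Psi_K(y)\le2M_r(y)+M_r(y)^2/r^2.\label{local}
\end{gather}

\subsection{Organization}
Section \ref{sec:theory} states the comparison theorems, and Section \ref{sec:shape} applies them to regression. The main results are proved in Section \ref{sec:proofs}. The estimates on which they rest are proved in Section \ref{sec:tech}.

\section{Complexity of the LSE: the Gaussian comparison}\label{sec:theory}

\subsection{Upper and lower bounds}
Difference models and convex lattices are both preserved by translations, dilations and the map $K\mapsto-K$. We may therefore center the model at the origin.

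\begin{theorem}\label{thm:main}
Let $K\ni0$ be a difference model. Let $\xi$ be an error vector with $\sigma=\sigma(\xi)<\infty$, and put $\mu=\min_i\E\abs{\xi_i}$. Then
\begin{align}\label{main1}
\E\Psi_K(\mu g)\ \lesssim\ \E\Psi_K(\xi)\ \lesssim\ \E\Psi_K(\sigma g),
\end{align}
and for every $r\in(0,\infty]$,
\begin{align}\label{main2}
\mu\, w(K_r)\ \lesssim\ \E\sup_{f\in K_r}\ip\xi f\ \lesssim\ \sigma\, w(K_r).
\end{align}
\end{theorem}

The law of the errors may depend on $n$ and on $K$. For general convex sets the upper bound fails by a polynomial factor. For instance, the simplex $\mathrm{conv}\{0,e_1,\dots,e_n\}$ has Gaussian width of order $\sqrt{\log n}$. Errors equal to $\pm\sqrt n$ with probability $1/(2n)$ each, and to $0$ otherwise, give an expected supremum of order $\sqrt n$.

The next theorem describes what remains when (P2) is dropped and only the variances are bounded.

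\begin{theorem}\label{thm:lattice}
\textup{(i)} Let $K\ni0$ be a convex lattice. Its localized envelope $\kappa_i=\sup_{f\in K_1}\abs{f_i}$ satisfies $\norm\kappa^2\lesssim\E\Psi_K(g)$. Every error vector with $\max_i\E\xi_i^2\le1$ satisfies
\[
\E\Psi_K(\xi)\lesssim\log^2(en)\,\big(1+\E\Psi_K(g)\big).
\]

\textup{(ii)} For infinitely many $n$ there are a compact set $K\ni 0$ and an error vector with unit variances such that
\[
\E\sup_{f\in K}\ip\xi f\gtrsim\sqrt{\frac{\log n}{\log\log n}}\;w(K)>0.
\]
One can take $K$ to be a convex lattice and the errors i.i.d. Alternatively, one can take $K$ to be a difference model and the errors not identically distributed.
\end{theorem}

Thus in Theorem \ref{thm:main} one cannot allow all convex lattices, and one cannot replace $\sigma(\xi)$ by $\max_i\norm{\xi_i}_2$.

\subsection{Proof strategy of Theorem \ref{thm:main}}
The upper bound is obtained from an inequality that bounds the worst case over all error laws by a small multiple of itself, plus a Gaussian term.
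\begin{enumerate}
\item[\textbf{(Step 1)}] Observe the maximizer $f$ of the process through artificial Gaussian noise of size $t\in\D$, and chain along the posterior means of $f$. Truncate the link at scale $t$ at height $t$. The truncated links cost a multiple of the Gaussian complexity. What is left is a sum of counts of exceptionally large errors.
\item[\textbf{(Step 2)}] By (P1), the expected maximum of such a count is convex in the intensity of the large errors. This reduces an arbitrary error law to Poisson noise of a single scale. Since we may compare with a much higher intensity, the reduction gains a small factor.
\item[\textbf{(Step 3)}] By (P2), the maximizers for the different $t$ can be cut to separate heights and merged into one element of the model. The result is again a multiplier process on $K$, now with centered Poisson errors of unit variance. The small factor allows it to be absorbed.
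\end{enumerate}
Errors exceeding the first truncation level are handled by a second argument of the same kind.

Step 1 combines known ideas. Truncation along a chain is classical \cite{Ossiander}, and chaining with mutual information appears in \cite{AAV}. The control of posterior means comes from Zadik's proof of the majorizing measure theorem \cite{Zadik}; see also \cite{PZ}. The convexity in Step 2 is an instance of the preservation of supermodularity under maximization \cite{Topkis}. To our knowledge, its use for multiplier processes and the absorption argument are new.

\section{Shape-restricted regression problems}\label{sec:shape}

\subsection{A sharp oracle inequality}
For $u\in K$ and $\tau>0$, let
\[
\rho_\tau(u)=\E\norm{\proj_K(u+\tau g)-u}^2,\qquad \df_\tau(u)=\tau^{-1}\E\ip{g}{\proj_K(u+\tau g)}.
\]
These are the risk and the degrees of freedom of the LSE under Gaussian errors. For isotonic regression, $\df_\tau(u)$ is the expected number of blocks of the fit \cite{CLS,MW}.

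\begin{theorem}\label{thm:oracle}
Let $K$ be a difference model, let $f_0\in\R^n$ be arbitrary, and let $0<\sigma=\sigma(\xi)<\infty$. Then
\[
\E\norm{\hat f-f_0}^2\le\inf_{u\in K}\Big\{\norm{u-f_0}^2+C\sigma^2\df_\sigma(u)\Big\},
\]
and
\[
\sigma^2\df_\sigma(u)\le\E\Psi_{K-u}(\sigma g)=\sigma\int_0^\sigma\rho_\tau(u)\,\frac{d\tau}{\tau^2}.
\]
\end{theorem}

The second display transfers Gaussian risk bounds regardless of how they were proved. Suppose $f_0\in K$ and $\rho_\tau(f_0)\le A\tau^\beta$ for all $\tau\le\sigma$, where $\beta>1$. Then the risk under any errors of noise level $\sigma$ is at most $CA\sigma^\beta/(\beta-1)$. The same applies to sums of such terms. For example, Theorem \ref{thm:A} follows from its Gaussian case, with $\beta=4/3$ and $\beta=2$.

\begin{remark}
We note two limits of these results. First, $\sigma^2\df_\sigma(f_0)$ can be much larger than $\rho_\sigma(f_0)$, as it is for a very small cube. We do not claim that the two risks are comparable at every $f_0$. Second, convex functions are not closed under minima, so convex regression is not covered.
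\end{remark}

\subsection{Isotonic regression on a partial order}
Let $\preceq$ be any partial order on $[n]$. For $A\subset[n]$, let $\mathcal C(A)\subset\R^A$ be the cone of isotonic vectors on $A$, and let $\delta(A)=\E\norm{\proj_{\mathcal C(A)}(g)}^2$ be its statistical dimension. Put $K=\mathcal C([n])$ and $\delta=\delta([n])$.

\begin{corollary}\label{cor:iso}
Let $\sigma$ and $\mu$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $f_0$ is constant, then $\mu^2\delta\lesssim\E\norm{\hat f-f_0}^2\lesssim\sigma^2\delta$.
\item If $u\in K$ is constant on each set of a partition $A_1,\dots,A_k$ of $[n]$, then for every $f_0\in\R^n$,
\[
\E\norm{\hat f-f_0}^2\le\norm{u-f_0}^2+C\sigma^2\sum_{l=1}^k\delta(A_l).
\]
\item If $f_0\in K$ has range of length $V$, then $\E\norm{\hat f-f_0}^2\lesssim\sigma V\sqrt{n\delta}+\sigma^2\delta$.
\end{enumerate}
\end{corollary}

\begin{example}[Multivariate isotonic model]
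Take the cubic grid with $n$ points in dimension $d\ge2$. By \cite[Proposition 5]{HWCS}, every box $A$ in the grid has $\delta(A)\lesssim\abs A^{1-2/d}\log^8(e\abs A)$. Let $k(u)$ be the least size of a partition into boxes on each of which $u$ is constant. For i.i.d.\ errors of variance $\sigma^2$, Corollary \ref{cor:iso} gives
\[
\frac{\E\norm{\hat f-f_0}^2}n\le\inf_{u\in K}\bigg\{\frac{\norm{u-f_0}^2}n+C\sigma^2\Big(\frac{k(u)}n\Big)^{2/d}\log^8(en)\bigg\}.
\]
If $f_0$ is isotonic, it also gives
\[
\frac{\E\norm{\hat f-f_0}^2}n\lesssim\sigma Vn^{-1/d}\log^4(en)+\sigma^2n^{-2/d}\log^8(en).
\]
These are the rates proved for Gaussian errors in \cite{CGS,HWCS}. Any improvement in the Gaussian estimate of $\delta(A)$ carries over without further work.
\end{example}

\subsection{Random design}\label{sec:random}
Let $\cF$ be a class of functions bounded in absolute value by $B$. Assume that for every sample, the trace $K(X)=\{(f(X_i))_{i\le n}:f\in\cF\}$ is a difference model. This holds for the isotonic functions bounded by $B$ on any partially ordered space. By McShane's extension theorem, it also holds for the $1$-Lipschitz functions bounded by $B$ on any metric space. We assume that the suprema below are measurable.

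\begin{theorem}\label{thm:random}
Let $f_0\in\cF$, and let $(X_i,\xi_i)$ be i.i.d.\ with $X_1\sim P$ and $\E[\xi_1|X_1]=0$. Suppose that $\Prob(\abs{\xi_1}>t\,|\,X_1)\le T(t)$ for all $t$, where $\int_0^\infty2tT(t)\,dt\le\sigma^2$. Then every LSE over $\cF$ satisfies
\[
\E\norm{\hat f-f_0}_{L_2(P)}^2\lesssim n^{-1}\,\E\Psi_{K(X)-f_0}\big((\sigma+B)g\big).
\]
\end{theorem}

\begin{example}[Entropy conditions]
Suppose that the $L_2(Q)$ metric entropy of $\cF$ at scale $s$ is $\mathcal O(s^{-\alpha})$ uniformly in $Q$, with $\alpha\in(0,2)$. By Dudley's bound, the local Gaussian width at radius $r$ is $\mathcal O(n^{\alpha/4}r^{1-\alpha/2})$. Apply \eqref{local} with $r^2=n^{\alpha/(2+\alpha)}$, using $\mathrm{Var}\,M_r(g)\le r^2$. This gives
\[
\E\norm{\hat f-f_0}_{L_2(P)}^2=\mathcal O\big(n^{-2/(2+\alpha)}\big)
\]
under a second moment. Theorem \ref{thm:B} needs $1+2/\alpha$ moments to reach this rate.
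\end{example}

\begin{remark}
The multiplier inequality behind Theorem \ref{thm:B} involves the averages $\mathcal R_k=k^{-1/2}\E\sup_{f\in\cF}\sum_{i\le k}\varepsilon_if(X_i)$ for all $k\le n$, and the loss comes from small $k$. For the classes considered here,
\[
\mathcal R_k\lesssim\mathcal R_n\quad\text{for all } k\le n \text{ and all } P.
\]
To see this, let $\xi_i$ equal $\varepsilon_i$ with probability $k/n$ and $0$ otherwise. At least $k$ of the $\xi_i$ are non-zero with probability at least $1/2$, so $\E\sup_\cF\sum_i\xi_if(X_i)\ge\sqrt k\,\mathcal R_k/2$. The upper bound in \eqref{main2} for $\xi$ and the lower bound for $\varepsilon$ show that the same expectation is $\lesssim\sqrt k\,\mathcal R_n$.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminaries}
Throughout, $K\ni0$ is a convex lattice and $R=\E\Psi_K(g)$.

A \emph{selector} is a random element $f$ of $K$ that takes finitely many values. For $t>0$, let $Y_t=f+tg_t$, where the $g_t$ are standard Gaussian vectors, independent of each other and of everything else. Define
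\[
f^t=\E[f\,|\,Y_t],\qquad m_t=\E\norm{f-f^t}^2,\qquad I_t=I(f;Y_t),
\]
where $I$ denotes mutual information, and put
\[
W_t=tI_t+m_t/t,\qquad W=\sum_{t\in\D}W_t.
\]
By convexity, $f^t\in K$ and $\E\norm{f^t-u}^2\le\E\norm{f-u}^2$ for every fixed $u$. We use the I-MMSE formula of \cite{GSV}, which in this notation reads $I_t=\int_0^{1/t}s\,m_{1/s}\,ds$.

The first lemma is a penalized form of the argument in \cite{Zadik}.

\begin{lemma}\label{lem:channel}
For every selector and every $\gamma\in(0,1]$,
\[
W\le4\big(R/\gamma+\gamma\,\E\norm f^2\big).
\]
The same bound holds for $W_t$, for every $t>0$.
\end{lemma}

\begin{proof}
Let $g$ be independent of $f$, and for $s\ge0$ put
\[
\Gamma(s)=\max_{v\in K}\big\{2\ip g{v-f}-s\norm{v-f}^2-\gamma\norm v^2\big\}.
\]
The unique maximizer $v_s$ is a function of $sf+g$, so $m_{1/s}\le\E\norm{v_s-f}^2$. The function $\Gamma$ is convex, with $\Gamma'(s)=-\norm{v_s-f}^2$ and $\Gamma(s)\ge-\gamma\norm f^2$. Since $\gamma K\subset K$, we have $\E\Gamma(0)\le R/\gamma$. Hence
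\[
\int_0^\infty m_{1/s}\,ds\le R/\gamma+\gamma\,\E\norm f^2.
\]
As $m_{1/s}$ is non-increasing in $s$,
\[
W_t\le\int_0^{1/t}ts\,m_{1/s}\,ds+2\int_{1/(2t)}^{1/t}m_{1/s}\,ds.
\]
This bounds $W_t$. To bound $W$, sum over $t\in\D$ and use $\sum_{t\in\D,\,t\le1/s}ts\le2$.
\end{proof}

Let $\cN$ be any random object defined jointly with $f$, and let $Y=(Y_t)_{t\in J}$ with $J$ finite. The $Y_t$ are conditionally independent given $f$, so $I(\cN;Y)\le I(f;Y)\le\sum_{t\in J}I_t$. The Donsker--Varadhan inequality, applied conditionally on $Y$, gives
\begin{align}\label{DV}
\E Z(Y,\cN)\le\sum_{t\in J}I_t+\E\,\ell(Y),\qquad\text{where } \ell(y)=\log\E e^{Z(y,\cN)}.
\end{align}
This holds whenever $Z(Y,\cN)$ is non-negative or integrable.

In the next two lemmas, $\cN_\nu$ is a Poisson process with intensity $\nu$. For a non-negative measure $\omega$, let
\[
Z(\omega)=\sup_{v\in T}\big\{\omega(S_v)-c(v)\big\},
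\]
where the sets $S_v$ have finite $\nu$-measure.

\begin{lemma}\label{lem:mgf}
If $T$ is countable, then $\log\E e^{Z(\cN_\nu)}\le\E Z(\cN_{2\nu})$.
\end{lemma}

\begin{proof}
By monotone convergence, we may take $T$ and $\nu$ finite. Let $Z_s(\omega)=\E Z(\omega+\cN_{2(1-s)\nu})$. Then $D_xZ_s(\omega)=Z_s(\omega+\delta_x)-Z_s(\omega)$ lies in $[0,1]$. Evaluating these functions at $\cN_{s\nu}$, we get
\[
\frac{d}{ds}\,\E e^{Z_s}=\E\Big[e^{Z_s}\int\big(e^{D_xZ_s}-1-2D_xZ_s\big)\,\nu(dx)\Big]\le0.
\]
Now compare $s=1$ with $s=0$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $T\subset\R^n$ be closed under $\vee$ and $\wedge$. Suppose that $S_{v\vee v'}=S_v\cup S_{v'}$, $S_{v\wedge v'}=S_v\cap S_{v'}$ and $c(v)=\sum_ic_i(v_i)$. Then for $z>0$ and $\theta\in[0,1]$,
\[
\E Z(\omega+z\cN_{\theta\nu})\le(1-\theta)Z(\omega)+\theta\,\E Z(\omega+z\cN_\nu).
\]
\end{lemma}

\begin{proof}
For non-negative measures $\omega',\omega''$ and $v,v'\in T$,
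\[
(\omega+\omega')(S_v)+(\omega+\omega'')(S_{v'})\le(\omega+\omega'+\omega'')(S_{v\vee v'})+\omega(S_{v\wedge v'}).
\]
Also $c(v)+c(v')=c(v\vee v')+c(v\wedge v')$. Therefore
\[
Z(\omega+\omega')+Z(\omega+\omega'')\le Z(\omega+\omega'+\omega'')+Z(\omega).
\]
Apply this with $\omega$ replaced by $\omega+z\cN_{\theta\nu}$, and with $\omega',\omega''$ independent copies of $z\cN_{h\nu}$. It shows that $\theta\mapsto\E Z(\omega+z\cN_{\theta\nu})$ is midpoint convex. This function is also non-decreasing, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Given an error vector $\xi$, let $\cN$ be the Poisson process on $[n]\times\R$ whose intensity on $\{i\}\times\R$ is the law of $\xi_i$. Let $\tilde\xi_i=\sum_{x:(i,x)\in\cN}x$. This is a sum of a Poisson$(1)$ number of independent copies of $\xi_i$. Conditioning on the first copy and using Jensen's inequality gives, for convex $\Theta$,
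\begin{align}\label{poissonize}
\E\Theta(\xi)\le\E\Theta(c_0\tilde\xi),\qquad c_0=(1-e^{-1})^{-1}<2.
\end{align}
For a selector $f$, which may depend on $\cN$, define
\[
U=\sum_{(i,x)\in\cN}\abs{xf_i}\,\one\{\abs{xf_i}>32\},\qquad Q_t=\sum_{(i,x)\in\cN}\one\big\{\abs{x(f-f^t)_i}>t/2\big\}.
\]
For $L\ge4$, define
\[
\Lambda_L=\sup_{\xi:\ \sigma(\xi)\le1}\ \E\sup_{v\in K}\big\{\ip\xi v-L\norm v^2\big\}.
\]
Note that $0\le\Lambda_L\le n/(4L)<\infty$. The following three estimates are proved in Section \ref{sec:tech}.

\begin{proposition}\label{prop:chain}
If $\max_i\E\xi_i^2\le1$, then
\[
\E\ip{\tilde\xi}f\lesssim W+\E\norm f^2+\E U+\sum_{t\in\D,\,t\le32}t\,\E Q_t.
\]
\end{proposition}

\begin{proposition}\label{prop:small}
If $K$ is a difference model and $\sigma(\xi)\le1$, then for every $L\ge4$,
\[
\sum_{t\in\D,\,t\le32}t\,\E Q_t\lesssim L^2W+\E\norm f^2+\Lambda_L/L.
\]
The implied constant does not depend on $L$.
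\end{proposition}

\begin{proposition}\label{prop:large}
If $K$ is a difference model and $\sigma(\xi)\le1$, then $\E U\lesssim R+\E\norm f^2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Upper bound in \eqref{main1}.} After dilating $K$, we may assume $\sigma=1$. Combine the three propositions with Lemma \ref{lem:channel} for $\gamma=L^{-2}$. We obtain a universal $C_1\ge1$ such that
\[
\E\ip{\tilde\xi}f\le C_1\big(L^4R+\E\norm f^2+\Lambda_L/L\big)
\]
for every selector, every $L\ge4$ and every $\xi$ with $\sigma(\xi)\le1$. Fix $L=4C_1$. Then
\[
\E\big[c_0\ip{\tilde\xi}f-L\norm f^2\big]\le2C_1L^4R+\Lambda_L/2.
\]
Let $f$ maximize the bracket over a finite subset of $K$, and let these subsets increase to a dense set. Using \eqref{poissonize} and taking the supremum over $\xi$, we find $\Lambda_L\le2C_1L^4R+\Lambda_L/2$. Since $\Lambda_L$ is finite, $\Lambda_L\lesssim R$. Finally, $v/(2L)\in K$ for $v\in K$, so $\E\Psi_K(\xi)\le4L\Lambda_L\lesssim R$.

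\emph{Upper bound in \eqref{main2}.} Assume $\sigma=1$ and $K\ne\{0\}$. By monotone convergence we may take $r<\infty$. Decreasing $r$ if necessary, we may also assume that $K_r$ contains a vector of norm $r$. Then $w=w(K_r)\ge r/\sqrt{2\pi}$. Since $\mathrm{Var}\,M_r(g)\le r^2$, it follows that $\E M_r(g)^2\le8w^2$. With $a=r^2/w$, the right inequality in \eqref{local} gives $\E\Psi_K(ag)\le10r^2$. The left inequality and \eqref{main1} then give
\[
2a\,\E M_r(\xi)\le r^2+\E\Psi_K(a\xi)\lesssim r^2,
\]
that is, $\E M_r(\xi)\lesssim w$.

\emph{Lower bounds.} Assume $\mu>0$, and let $\Theta$ be $\Psi_K$ or $M_r$ with $r<\infty$. In both cases $\Theta$ is convex and satisfies \eqref{scale}. We have shown that $\E\Theta(\zeta)\le C_2\E\Theta(\sigma(\zeta)g)$ for all error vectors $\zeta$, with a universal $C_2\ge1$.

Write $g=g'+g''$ with $g_i'=g_i\one\{\abs{g_i}\le A\}$. Choose the constant $A$ so large that $\sigma(g'')\le1/(2C_2)$, and put $a=\mu/(4A)$. The variable $\E[\xi_i\,|\,\one\{\xi_i>0\}]$ takes two values, one at least $\mu/2$ and the other at most $-\mu/2$. It therefore dominates, in the convex order, every mean-zero variable with values in $[-\mu/2,\mu/2]$. Working one coordinate at a time, we get $\E\Theta(2ag')\le\E\Theta(\xi)$. Hence
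\[
\E\Theta(ag)\le\tfrac12\E\Theta(2ag')+\tfrac12\E\Theta(2ag'')\le\tfrac12\E\Theta(\xi)+\tfrac12\E\Theta(ag).
\]
So $\E\Theta(ag)\le\E\Theta(\xi)$, and \eqref{scale} finishes the proof. The case $r=\infty$ follows by monotone convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lattice}}\label{sec:H}
Let $\cM_a$ be a Poisson process of rate $a$ on $[n]\times(0,\infty)$, and write $\cM=\cM_1$. For $v\in\R^n$, let
\[
S(v)=\{(i,s):0<s<(v_i)_+^2\}.
\]
This set has measure $\norm{v_+}^2$. As processes indexed by $v$, $\cM_a(S(v))$ and $\cM(S(\sqrt a\,v))$ have the same law. For $u\in K$ and $t>0$, put
\[
H_t(u)=\E\sup_{v\in K}\Big\{\cM\big(S((v-u)/t)\big)-9\norm{(v-u)_+}^2/t^2\Big\}.
\]
The map $v\mapsto\cM(S(v))$ is lower semicontinuous, so such suprema may be restricted to a countable dense subset of $K$. The following lemma, proved in Section \ref{sec:tech}, is also used for Proposition \ref{prop:large}.

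\begin{lemma}\label{lem:H}
Let $K\ni0$ be a convex lattice.
\begin{enumerate}
\item For $u\in K$ and $0<t\le1$, we have $tH_t(u)\le CR+\norm u^2$.
\item For every selector $f$, which may depend on $\cM$, and $0<t\le32$,
\[
t\,\E\cM\big(S(2(f-f^t)/t)\big)\lesssim W_t+R+\E\norm f^2.
\]
\end{enumerate}
\end{lemma}

Below, $U^+$ denotes the part of $U$ coming from coordinates with $f_i>0$. Similarly, $Q_t^+$ denotes the part of $Q_t$ coming from coordinates with $(f-f^t)_i>0$. Replacing $(K,f)$ by $(-K,-f)$ leaves $R$, $W_t$ and $\Lambda_L$ unchanged. It therefore always suffices to bound $U^+$ and $Q_t^+$.

\begin{proof}[Proof of Theorem \ref{thm:lattice}\,(i)]
Let $\kappa_i^+=\max_{v\in K_1}v_i\in[0,1]$. Choose $b^i\in K$ with $b^i\ge0$, $\norm{b^i}\le1/4$ and $b_i^i=\kappa_i^+/4$. Let $A$ be the set of $i$ for which $\cM$ has a point $(i,s)$ with $s<(\kappa_i^+)^2/16$. Put $F=\bigvee_{i\in A}b^i$, with $F=0$ if $A$ is empty. Then $\cM(S(F))-9\norm F^2\ge7\abs A/16$, so
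\[
\norm{\kappa^+}^2\lesssim\E\abs A\lesssim H_1(0)\lesssim R.
\]
The same argument for $-K$ proves the envelope bound.

Write $\xi=\xi'+\xi''$, where $\xi_i''$ is $\xi_i\one\{\abs{\xi_i}>n\}$ minus its mean. Both parts have variances at most $1$, and $\Psi_K(\xi)\le2\Psi_K(\xi')+2\Psi_K(\xi'')$. We have $M_1(\xi'')\le\sum_i\kappa_i\abs{\xi_i''}$ and $\E\abs{\xi_i''}\le2/n$. Hence $\E M_1(\xi'')^2\le\norm\kappa^2+4$, and \eqref{local} gives $\E\Psi_K(\xi'')\lesssim1+R$.

We may thus assume $\abs{\xi_i}\le2n$. Then $\norm{\proj_K(\xi)}\le2n^2$, so we may intersect $K$ with $[-2n^2,2n^2]^n$. This does not increase $R$.

By Chebyshev's inequality, the $s$-quantile of $\xi_i^{-2}$ is at least $s$. The quantile transform therefore couples $\cN$ and $\cM$ so that
\[
\sum_{(i,x)\in\cN}\one\{\abs xv_i>1\}\le\cM(S(v))\quad\text{for all } v\in\R^n.
\]
By Lemma \ref{lem:H}(2) and the trivial bound $\E Q_t\le n$,
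\[
t\,\E Q_t^+\lesssim\min\big\{tn,\ W_t+R+\E\norm f^2\big\},\qquad t\le32.
\]
Next, $U^+\le\sum2t\,\cM(S(f/t))$, where the sum runs over $t\in\D\cap[32,4n^3]$. For such $t$, Lemma \ref{lem:convex} with $\omega=0$ and $\theta=1/t$ gives
\[
t\,\E\sup_{v\in K}\big\{\cM(S(v/t))-9\norm{v_+}^2/t\big\}\le H_{\sqrt t}(0)\le H_1(0)\lesssim R.
\]
The middle inequality holds because $K/\sqrt t\subset K$. Hence $\E U^+\lesssim\log(en)(R+\E\norm f^2)$.

Proposition \ref{prop:chain} and Lemma \ref{lem:channel} now show that every selector satisfies $\E\ip{\tilde\xi}f\le D(1+R+\E\norm f^2)$, with $D=C\log(en)$. Thus $\E\Psi_K(\tilde\xi/(2D))\le1+R$. The claim follows from \eqref{poissonize} and \eqref{scale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}\,(ii)]
Index the coordinates by the nodes $x$ of depth $\abs x\in\{1,\dots,J\}$ in a binary tree, where $J\ge2$. Let $K$ consist of the vectors $(2^{-\abs x}u_x)_x$, where $u$ takes values in $[0,1]$ and is non-decreasing away from the root. This is a convex lattice. Its extreme points correspond to unions of disjoint subtrees, so
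\[
\sup_{f\in K}\ip yf=\max_A\sum_{x\in A}2^{-\abs x}s_x(y),\qquad s_x(y)=\sum_{x'}2^{\abs x-\abs{x'}}y_{x'}.
\]
Here $A$ ranges over antichains, and $x'$ ranges over $x$ and its descendants.

A uniformly random branch passes through $x$ with probability $2^{-\abs x}$ and meets $A$ at most once. The supremum is therefore at most the average over branches of $\max_{x\in\text{branch}}s_x(y)_+$. Since $\mathrm{Var}\,s_x(g)\le2$, we get $w(K)\le2\sqrt{\log(J+1)}$.

Now let $\xi_x=\sqrt J(N_x-1/J)$, with $N_x$ i.i.d.\ Poisson$(1/J)$. Let $A$ be the set of nodes $x$ with $N_x\ge1$ that have no ancestor with this property. The event $\{x\in A\}$ is independent of the errors at the descendants of $x$. A given branch meets $A$ with probability $1-e^{-1}$. Hence
\[
\E\sup_{f\in K}\ip\xi f\ge(1-e^{-1})\big(\sqrt J-1/\sqrt J\big).
\]
As $n=2^{J+1}-2$, this is the first example.

For the second, replace each node $x$ by $k_x=4^{J-\abs x}$ coordinates, all constrained to equal $u_x$. This is a difference model with $n\le4^J$. Give these coordinates independent standardized Poisson$(1/(Jk_x))$ errors. Their sum has the law of $2^{J-\abs x}\xi_x$, and the corresponding Gaussian sum has the law of $2^{J-\abs x}g_x$. Both expected suprema are thus multiplied by $2^J$.
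\end{proof}

\subsection{Proofs for Section \ref{sec:shape}}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
For $u\in K$ we have $\ip{Y-\hat f}{u-\hat f}\le0$. As in \cite{Bellec}, this gives
\begin{align}\label{basic}
\norm{\hat f-f_0}^2-\norm{u-f_0}^2\le2\ip\xi{\hat f-u}-\norm{\hat f-u}^2\le\Psi_{K-u}(\xi).
\end{align}
By Theorem \ref{thm:main}, the expectation of the right side is $\lesssim\E\Psi_{K-u}(\sigma g)$.

Let $v_\tau=\proj_{K-u}(\tau g)$. Since $\norm{v_\sigma}^2\le\ip{\sigma g}{v_\sigma}$, the quantity $\E\Psi_{K-u}(\sigma g)$ lies between $\sigma^2\df_\sigma(u)$ and $2\sigma^2\df_\sigma(u)$. Finally, the function
\[
\tau\mapsto\Psi_{K-u}(\tau g)/\tau=\sup_{v\in K-u}\big\{2\ip gv-\norm v^2/\tau\big\}
\]
tends to $0$ as $\tau\downarrow0$ and has derivative $\norm{v_\tau}^2/\tau^2$. This proves the integral identity, a form of which appears in \cite{PZ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
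For a closed convex cone $\mathcal C$ we have $\Psi_{\mathcal C}(y)=\norm{\proj_{\mathcal C}(y)}^2$. Also, $K$ is invariant under the addition of constants. So (1) is \eqref{main1}. Claim (2) follows from Theorem \ref{thm:oracle} and the inclusion $K-u\subset\prod_l\mathcal C(A_l)$.

For (3), subtract a constant so that $\norm{f_0}\le V\sqrt n$. Every $f\in K$ satisfies $\ip yf\le\norm{\proj_K(y)}(\norm{f-f_0}+\norm{f_0})$. Therefore
\[
\Psi_{K-f_0}(y)\le\norm{\proj_K(y)}^2+2\norm{f_0}\norm{\proj_K(y)}-2\ip y{f_0}.
\]
Take $y=\sigma g$ and apply Theorem \ref{thm:oracle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Write $K'=K(X)-f_0$, and let $\Prob_n$ be the empirical measure. By \eqref{basic},
\[
\E\norm{\hat f-f_0}_{L_2(P)}^2\le\frac2n\,\E\Psi_{K'}(\xi)+\E\sup_{f\in\cF}(P-2\Prob_n)(f-f_0)^2.
\]
We treat the last term by symmetrization with an offset, as in \cite{LRS}. For an independent copy $\Prob_n'$, write $\Prob_n'-2\Prob_n=\frac32(\Prob_n'-\Prob_n)-\frac12(\Prob_n'+\Prob_n)$. The last term is then at most
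\[
\frac1n\,\E\sup_{v\in K'}\sum_i(3\varepsilon_i-1)v_i^2\le\frac1n\,\E\Psi_{K'}(6B\varepsilon).
\]
Here we used the contraction principle, as $x\mapsto x^2$ is $4B$-Lipschitz on $[-2B,2B]$. Apply Theorem \ref{thm:main} to $\xi$ and to $\varepsilon$, conditionally on the design, and use \eqref{scale}.
\end{proof}

\section{Proofs of technical results}\label{sec:tech}

\subsection{Proof of Proposition \ref{prop:chain}}
Let $\phi_t(a)=(a\wedge t)\vee(-t)$ and $t_j=64\cdot2^{-j}$. Put $u^0=0$, and $u^j=f^{t_j}$ for $j\ge1$. Let $\Delta^j=u^{j+1}-u^j$. For a point $(i,x)$ of $\cN$, set $a_j=x(f-u^j)_i$. For every $J$,
\[
xf_i=\big[a_0-\phi_{t_0}(a_0)\big]+\sum_{j<J}\big[\phi_{t_j}(a_j)-\phi_{t_{j+1}}(a_{j+1})\big]+\phi_{t_J}(a_J).
\]
If $\abs{a_j}\le t_j/2$ and $\abs{a_{j+1}}\le t_{j+1}/2$, the $j$-th summand equals $a_j-a_{j+1}=\phi_{t_j}(x\Delta_i^j)$. In any case it exceeds $\phi_{t_j}(x\Delta_i^j)$ by at most $5t_j/2$. Hence
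\begin{align}\label{pointwise}
xf_i\le\sum_{j<J}\phi_{t_j}(x\Delta_i^j)+C\abs{a_0}\one\{\abs{a_0}>32\}+C\sum_{j\ge1}t_j\one\{\abs{a_j}>t_j/2\}+t_J.
\end{align}

For all real $a$ we have $e^{\phi_1(a)}\le1+a+a^2$. So for fixed $\Delta\in\R^n$,
\[
\log\E\exp\Big(\sum_{(i,x)\in\cN}\phi_t(x\Delta_i)/t\Big)=\sum_i\E\big[e^{\phi_1(\xi_i\Delta_i/t)}-1\big]\le\norm\Delta^2/t^2.
\]
The vector $\Delta^j$ is a function of $(Y_{t_j},Y_{t_{j+1}})$, so \eqref{DV} yields
\[
\E\sum_{(i,x)\in\cN}\phi_{t_j}(x\Delta_i^j)\le t_j(I_{t_j}+I_{t_{j+1}})+\E\norm{\Delta^j}^2/t_j.
\]
We have $\E\norm{\Delta^0}^2\le\E\norm f^2$, and $\E\norm{\Delta^j}^2\le2m_{t_j}+2m_{t_{j+1}}$ for $j\ge1$. The right sides therefore sum to at most $C(W+\E\norm f^2)$. Now sum \eqref{pointwise} over $\cN$ and take expectations. The last term contributes $nt_J$, which vanishes as $J\to\infty$.\qed

\subsection{Proof of Lemma \ref{lem:H}}
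For $u\in K$ and $t>0$, let
\[
Z_u(\omega)=\sup_{v\in K}\Big\{\omega\big(S(2(v-u)/t)\big)-9\cdot32^2\norm{(v-u)_+}^2/t^2\Big\}.
\]
Then $Z_u(0)=0$, and $\E Z_u(\cM_{256})=H_{t/32}(u)$ by scaling. Lemmas \ref{lem:mgf} and \ref{lem:convex} give
\[
\log\E e^{Z_u(\cM)}\le\E Z_u(\cM_2)\le H_{t/32}(u)/128.
\]
Apply \eqref{DV} to $Z_{f^t}(\cM)$, and take $v=f$ in the supremum. For every selector this gives
\begin{align}\label{recursion}
t\,\E\cM\big(S(2(f-f^t)/t)\big)\le CW_t+\frac14\,\E\Big[\frac t{32}H_{t/32}(f^t)\Big].
\end{align}
So claim (2) follows from claim (1).

To prove (1), let $G=\sup\{tH_t(u)-\norm u^2:0<t\le1,\ u\in K\}$. If $N$ is a unit-rate Poisson counting process, then $e^{N(s)-9s}$ is a supermartingale, so $\E\sup_s(N(s)-9s)\le1$. Thus $0\le G\le n$.

Fix $t\le1$, $u\in K$ and a selector $f$. Our aim is to bound
\[
\mathcal E=t\,\E\Big[\cM\big(S((f-u)/t)\big)-9\norm{(f-u)_+}^2/t^2\Big].
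\]
Replacing $f$ by $f\vee u$ does not change $\mathcal E$, so assume $f\ge u$. Since $f-u=(f^t-u)+(f-f^t)$,
\[
S\big((f-u)/t\big)\subset S\big(2(f^t-u)/t\big)\cup S\big(2(f-f^t)/t\big).
\]
By \eqref{DV} and the Poisson moment generating function, the expected number of points in the first set on the right is at most $I_t+8\E\norm{f-u}^2/t^2$. For the second set we use \eqref{recursion}. Since $t\le1$, we obtain
\[
\mathcal E\le CW_t-\E\norm{f-u}^2+\tfrac14G+\tfrac14\E\norm f^2.
\]
Lemma \ref{lem:channel}, with a small universal $\gamma$, gives $CW_t\le C'R+\frac14\E\norm f^2$. Also $\frac12\norm f^2\le\norm u^2+\norm{f-u}^2$. Hence
\[
\mathcal E\le C'R+\tfrac14G+\norm u^2.
\]
The supremum of $\mathcal E$ over selectors is $tH_t(u)$. Therefore $G\le C'R+G/4$, and $G\lesssim R$.\qed

\subsection{Merging bumps of different heights}
From now on $K$ is a difference model. For $u\in K$ and $q,\lambda>0$, define
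\[
h_u(q,\lambda)=\E\max_{b\in K-u}\Big\{\eta_q(\{b\ge\lambda\})-18q\,\abs{\{b>0\}}\Big\}.
\]
This is non-negative and non-increasing in $\lambda$. Replacing $b$ by $b_+\wedge\lambda$ changes neither of the two sets. By (P2), the maximizer may therefore be chosen with $0\le b\le\lambda$.

\begin{lemma}\label{lem:merge}
\textup{(1)} Let $L\ge4$, $u\in K$, $q>0$ and $\lambda_k=2^{-k}\cdot4\sqrt q/L$. Then
\[
\sum_{k\ge0}\lambda_kh_u(q,\lambda_k)\le2\sqrt q\,\big(\Lambda_L+2L\norm u^2\big).
\]

\textup{(2)} We have $\sum_{q\in\D}h_0(q,\sqrt{2q})\lesssim R$.
\end{lemma}

\begin{proof}
It is enough to consider finite sums.

(1) Use the same $\eta_q$ for all $k$, and let $b^k$ be maximizers with $0\le b^k\le\lambda_k$. The vector $F=\bigvee_kb^k$ lies in $K-u$. It satisfies
\[
\sum_k\lambda_k\one\{b^k_i\ge\lambda_k\}\le2F_i,\qquad\frac{\norm F^2}{\lambda_0}\le\sum_iF_i\le\sum_k\lambda_k\abs{\{b^k>0\}}.
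\]
Let $\zeta$ be the vector with coordinates $((\eta_q)_i-q)/\sqrt q$. These are i.i.d.\ with mean $0$ and variance $1$, so $\sigma(\zeta)=1$. The sum in question is at most
\begin{align*}
\E\Big[2\ip{\eta_q}F-18q\sum_iF_i\Big]&=\E\Big[2\sqrt q\,\ip\zeta F-16q\sum_iF_i\Big]\\
&\le2\sqrt q\,\E\big[\ip\zeta F-2L\norm F^2\big].
\end{align*}
To conclude, use $F+u\in K$, $\E\ip\zeta u=0$ and $2\norm F^2\ge\norm{F+u}^2-2\norm u^2$.

(2) Realize $(\eta_q)_i$ as $\cM(\{i\}\times[q,2q))$. Let $b^q$ be maximizers with $0\le b^q\le\sqrt{2q}$, and put $F=\bigvee_qb^q\in K$. The intervals $[q,2q)$ are disjoint, so
\[
\sum_q\eta_q\big(\{b^q\ge\sqrt{2q}\}\big)\le\cM(S(F)),\qquad9\norm F^2\le\sum_q18q\,\abs{\{b^q>0\}}.
\]
The sum is thus at most $H_1(0)$, and Lemma \ref{lem:H} applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:small}}
For $z\in\D$, let $N_i^z$ be the number of points $(i,x)$ of $\cN$ with $z/2<\abs x\le z$. These are independent Poisson variables, with means at most $p_z=\max_i\Prob(\abs{\xi_i}>z/2)$. Since $\int_{z/4}^{z/2}2t\,dt=3z^2/16$ and $\sigma(\xi)\le1$,
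\begin{align}\label{budget}
\sum_{z\in\D}z^2p_z\le6.
\end{align}
We also record that for $v\in\R^n$,
\begin{align}\label{layers}
\sum_{\lambda\in\D}\lambda^2\,\abs{\{\abs v>\lambda\}}\le\tfrac43\norm v^2.
\end{align}

For $t,z\in\D$, put $q_z=L^2/z^2$ and $\lambda_{t,z}=t/(8z)$. By \eqref{budget}, $2p_z\le q_z$. For $u\in K$ and $y\ge0$, define
\[
Z_{u,t,z}(y)=\max_{v\in K}\Big\{y(\{v-u>4\lambda_{t,z}\})-18q_z\abs{\{v-u>\lambda_{t,z}\}}\Big\}\ge0.
\]
Let $A_{t,z}=\{\abs{f-f^t}>\lambda_{t,z}\}$. A point counted in both $Q_t^+$ and $N^z_i$ has $(f-f^t)_i>t/(2z)=4\lambda_{t,z}$. Taking $v=f$, we get
\begin{align}\label{count}
Q_t^+\le\sum_zZ_{f^t,t,z}(N^z)+18\sum_zq_z\abs{A_{t,z}}.
\end{align}
The function $Z_{u,t,z}$ is non-decreasing and vanishes at $0$. For fixed $u$, independence and Lemmas \ref{lem:mgf} and \ref{lem:convex} therefore give
\begin{align}\label{boost}
\log\E\exp\Big(\sum_zZ_{u,t,z}(N^z)\Big)\le\sum_z\E Z_{u,t,z}(\eta_{2p_z})\le\sum_z\frac{2p_z}{q_z}\,\E Z_{u,t,z}(\eta_{q_z}).
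\end{align}

Next we change the center. Fix $u,u'\in K$ and write $\lambda=\lambda_{t,z}$. For $v\in K$, the vector $b=(v-u'-2\lambda)_+$ lies in $K-u'$ by (P2). Outside the set $\{\abs{u-u'}>\lambda\}$, the inequality $v-u>4\lambda$ implies $b\ge\lambda$, and $b>0$ implies $v-u>\lambda$. Hence
\begin{align}\label{center}
\E Z_{u,t,z}(\eta_{q_z})\le h_{u'}(q_z,\lambda)+19q_z\abs{\{\abs{u-u'}>\lambda\}}.
\end{align}
This is a deterministic inequality in $(u,u')$, so we may evaluate it at $(f^t,f)$. Combining \eqref{DV} with \eqref{count}--\eqref{center},
\[
\E Q_t^+\le I_t+37\sum_zq_z\E\abs{A_{t,z}}+\sum_z\frac{2p_z}{q_z}\,\E h_f(q_z,\lambda_{t,z}).
\]
Since $q_z=64L^2\lambda_{t,z}^2/t^2$, the middle term is $\lesssim L^2m_t/t^2$ by \eqref{layers}. After multiplying by $t$ and summing over $t$, the first two terms contribute $\lesssim L^2W$.

In the last term, the center $f$ no longer depends on $t$. As $t$ runs through $\D\cap(0,32]$, the height $\lambda_{t,z}$ runs through the numbers $2^{-k}\cdot4/z=2^{-k}\cdot4\sqrt{q_z}/L$, $k\ge0$. Lemma \ref{lem:merge}(1) gives
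\[
\sum_{t\in\D,\,t\le32}t\,h_f(q_z,\lambda_{t,z})\le8z\cdot2\sqrt{q_z}\,\big(\Lambda_L+2L\norm f^2\big)=16L\big(\Lambda_L+2L\norm f^2\big).
\]
By \eqref{budget}, $\sum_z2p_z/q_z\le12/L^2$. The last term thus contributes at most $192\Lambda_L/L+384\,\E\norm f^2$.\qed

\subsection{Proof of Proposition \ref{prop:large}}
We keep the notation $N^z$ and $p_z$. For a point $(i,x)$ contributing to $U^+$, choose $z,\lambda\in\D$ with $z/2<\abs x\le z$ and $2\lambda\le f_i<4\lambda$. Then $32<\abs xf_i\le4z\lambda$. Hence
\[
U^+\le4\sum_{\lambda\in\D}\lambda\,y^\lambda(\{f\ge2\lambda\}),\qquad y^\lambda=\sum_{z\in\D,\,z>8/\lambda}zN^z.
\]
Define
\[
\Phi_\lambda(y)=\max_{b\in K}\big\{y(\{b\ge\lambda\})-36\lambda\,\abs{\{b>0\}}\big\}.
\]
This function is convex, non-decreasing and non-negative, with $\Phi_\lambda(0)=0$. Taking $b=(f-\lambda)_+\in K$ and using \eqref{layers}, we get
\begin{align}\label{Ubound}
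\E U^+\le C\,\E\norm f^2+4\sum_{\lambda\in\D}\lambda\,\E\Phi_\lambda(y^\lambda).
\end{align}

Fix $\lambda$. By monotonicity, we may replace the $N^z$ by independent vectors $\eta_{p_z}$. By \eqref{budget},
\begin{align}\label{load}
\sum_{z>8/\lambda}zp_z\le\lambda.
\end{align}
We add the terms of $y^\lambda$ in increasing order of $z$. Let $y^{<z}$ be the sum of the terms with index $z'<z$. Apply Lemma \ref{lem:convex} conditionally on $y^{<z}$, with $\theta=zp_z/\lambda\le1$. This gives
\[
\E\Phi_\lambda(y^{<z}+z\eta_{p_z})-\E\Phi_\lambda(y^{<z})\le\frac{zp_z}\lambda\,\E\Phi_\lambda(y^{<z}+z\eta_{\lambda/z}).
\]
To bound the right side, modify the atoms of $y^{<z}$ independently of each other. An atom of size $z'$ is enlarged to size $z$ with probability $z'/z$, and is deleted otherwise. The conditional mean of the new vector is $y^{<z}$. Its law is that of $z\eta_p$, where $p=\sum_{8/\lambda<z'<z}z'p_{z'}/z\le\lambda/z$ by \eqref{load}. Jensen's inequality and monotonicity now yield
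\[
\E\Phi_\lambda(y^{<z}+z\eta_{\lambda/z})\le\E\Phi_\lambda(z\eta_{2\lambda/z})=z\,h_0(2\lambda/z,\lambda).
\]
Summing the increments, we obtain
\[
\lambda\,\E\Phi_\lambda(y^\lambda)\le\sum_{z>8/\lambda}z^2p_z\,h_0(2\lambda/z,\lambda).
\]
If $z>8/\lambda$ and $q=2\lambda/z$, then $\sqrt{2q}\le\lambda$, so $h_0(q,\lambda)\le h_0(q,\sqrt{2q})$. For fixed $z$, distinct values of $\lambda$ give distinct $q\in\D$. By \eqref{budget} and Lemma \ref{lem:merge}(2),
\[
\sum_{\lambda\in\D}\lambda\,\E\Phi_\lambda(y^\lambda)\le\sum_{z\in\D}z^2p_z\sum_{q\in\D}h_0(q,\sqrt{2q})\lesssim R.
\]
Together with \eqref{Ubound}, this completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{AAV} A.~R. Asadi, E.~Abbe and S.~Verd\'u. Chaining mutual information and tightening generalization bounds. \emph{NeurIPS}, 2018.
\bibitem{Baraud} Y.~Baraud. Isotonic least squares is robust to heteroscedasticity, unimodal least squares is not. arXiv:2611.17082, 2026.
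\bibitem{Bellec} P.~C. Bellec. Sharp oracle inequalities for least squares estimators in shape restricted regression. \emph{Ann. Statist.}, 46:745--780, 2018.
\bibitem{Chatterjee} S.~Chatterjee. A new perspective on least squares under convex constraint. \emph{Ann. Statist.}, 42:2340--2381, 2014.
\bibitem{CGS} S.~Chatterjee, A.~Guntuboyina and B.~Sen. On matrix estimation under monotonicity constraints. \emph{Bernoulli}, 24:1072--1100, 2018.
\bibitem{CLS} X.~Chen, Q.~Lin and B.~Sen. On degrees of freedom of projection estimators with applications to multivariate nonparametric regression. \emph{J. Amer. Statist. Assoc.}, 115:173--186, 2020.
\bibitem{DZ} H.~Deng and C.-H. Zhang. Isotonic regression in multi-dimensional spaces and graphs. \emph{Ann. Statist.}, 48:3672--3698, 2020.
\bibitem{GS} A.~Guntuboyina and B.~Sen. Nonparametric shape-restricted regression. \emph{Statist. Sci.}, 33:568--594, 2018.
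\bibitem{GSV} D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory}, 51:1261--1282, 2005.
\bibitem{HWCS} Q.~Han, T.~Wang, S.~Chatterjee and R.~J. Samworth. Isotonic regression in general dimensions. \emph{Ann. Statist.}, 47:2440--2471, 2019. Numbering as in arXiv:1708.09468.
\bibitem{HW18} Q.~Han and J.~A. Wellner. Robustness of shape-restricted regression estimators: an envelope perspective. arXiv preprint, May 2018.
\bibitem{HW19} Q.~Han and J.~A. Wellner. Convergence rates of least squares regression estimators with heavy-tailed errors. \emph{Ann. Statist.}, 47:2286--2319, 2019.
\bibitem{KP} A.~K. Kuchibhotla and R.~K. Patra. On least squares estimation under heteroscedastic and heavy-tailed errors. \emph{Ann. Statist.}, 50:277--302, 2022.
\bibitem{LRS} T.~Liang, A.~Rakhlin and K.~Sridharan. Learning with square loss: localization through offset Rademacher complexity. \emph{COLT}, 2015.
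\bibitem{MW} M.~Meyer and M.~Woodroofe. On the degrees of freedom in shape-restricted regression. \emph{Ann. Statist.}, 28:1083--1104, 2000.
\bibitem{Murota} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.
\bibitem{Ossiander} M.~Ossiander. A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann. Probab.}, 15:897--919, 1987.
\bibitem{PZ} R.~Pathak and N.~Zhivotovskiy. Gaussian width of convex sets via integral decompositions, projections, and the distribution of intrinsic volumes. arXiv:2603.02714, 2026.
\bibitem{Topkis} D.~M. Topkis. Minimizing a submodular function on a lattice. \emph{Oper. Res.}, 26:305--321, 1978.
\bibitem{Zadik} I.~Zadik. A Bayesian proof and interpretation of Talagrand's majorizing measure theorem. arXiv:2605.30321, 2026.
\bibitem{Zhang} C.-H. Zhang. Risk bounds in isotonic regression. \emph{Ann. Statist.}, 30:528--555, 2002.
\end{thebibliography}

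\end{document}
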